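\documentclass[11pt]{amsart}
\usepackage{amssymb,enumerate,hyperref}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remarks}{Remarks}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\ff}{\mathbf f}
\newcommand{\nn}{\mathbf n}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

\begin{document}

\title{Degree reduction for ergodic averages by a single differencing}
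\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the degree reduction theorem of Frantzikinakis and Kuca: if a multiple ergodic average is controlled by some Gowers-Host-Kra seminorm, and by the seminorm of degree $d$ on $\CZ_d$-measurable functions, then the seminorm of degree $d$ controls it on all functions. One application of the Cauchy-Schwarz inequality reduces the theorem to a mixing estimate for a single function, which we prove without the Host-Kra structure theorem. The argument also avoids a uniformity principle that is used in the original proof and is false as stated there.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Since Furstenberg's proof of Szemer\'edi's theorem \cite{Fu77}, much effort has gone into understanding the averages
\begin{equation}\label{E:average}
\frac1N\sum_{n=1}^N T^{a_1(n)}f_1\cdots T^{a_\ell(n)}f_\ell,
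\end{equation}
where $(X,\mu,T)$ is a system,\footnote{That is, $T$ is an invertible measure-preserving transformation of a Lebesgue probability space. Ergodicity is assumed only where we say so.} $a_1,\ldots,a_\ell$ are integer sequences, and $f_1,\ldots,f_\ell\in L^\infty(\mu)$. The usual first step is to control them by a Gowers-Host-Kra seminorm. This allows one to replace each function by its projection on one of the factors $\CZ_s$ of Host and Kra \cite{HK05}. The degree obtained in this step is often far from optimal.

\begin{question}
If some seminorm controls \eqref{E:average}, when does the seminorm of degree $d$ do so?
\end{question}

For $d=1$ and ergodic systems, Frantzikinakis \cite{Fr21} gave an answer by adapting the degree lowering method of Peluse \cite{P19} and of Peluse and Prendiville \cite{PP19}. The main theorem of Frantzikinakis and Kuca \cite[Theorem~3.11]{FK} treats every $d$: it is enough to test $\CZ_d$-measurable functions. They derive from it criteria for convergence and recurrence along arithmetic progressions. See \cite{Ku26} for a survey of the method and \cite{Sh26} for a recent application.

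Their proof is the only one we know. It inducts on the number of unstructured functions and on the degree. Along the way it uses an auxiliary function built from the average, a dual-difference interchange, a passage from qualitative to uniform control, and an estimate for products of dual functions. The passage to uniform control is not valid as stated; see Example~\ref{X:soft}.

The proof below needs none of these devices. It shows that the hypothesis on $\CZ_d$ passes upwards, from each factor to the next. The factor $\CZ_{s+1}$ is spanned by functions whose multiplicative derivatives are $\CZ_s$-measurable. Differencing the average once therefore produces averages to which the hypothesis on $\CZ_s$ applies. It remains to see that these derivatives are, on average, almost orthogonal to $\CZ_{s-1}$. This is Proposition~\ref{P:mixing}, which concerns one function and no sequences.

We use no result of \cite{FK} and no nilmanifolds. From \cite{HK05} we take the basic properties of the cubic measures, and the fact that $\CZ_s$ is an abelian group extension of $\CZ_{s-1}$. These facts have analogues for actions of $\F_p^\infty$, where degree reduction fails (Example~\ref{X:Fp}). The step that is specific to $\Z$ is the short continuity argument in Lemma~\ref{L:rigid}.

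\section{Definitions of the good properties}

We write $\nnorm{\cdot}_s$ for the seminorm of degree $s$, and put
$$
\Pi_sf:=\E(f|\CZ_s),\qquad \Delta_hf:=f\cdot T^h\overline f.
$$
Thus $\nnorm f_{s+1}=0$ if and only if $\Pi_sf=0$. Both operations act coordinatewise on tuples $\ff=(f_1,\ldots,f_\ell)$ of bounded functions.

Let $(\sigma_N)$ be any sequence of positive measures on $\Z^\ell$ of mass at most $1$, and let
$$
A_N(\ff):=\sum_{\nn\in\Z^\ell}\sigma_N(\nn)\,T^{n_1}f_1\cdots T^{n_\ell}f_\ell.
$$
This covers \eqref{E:average}. It also covers sequences in several variables averaged along F\o lner sequences, with weights in $[0,1]$. Limits of such averages are taken in $L^2(\mu)$.

\begin{definition}[Following \cite{FK}]
Fix a system and $s\in\N$. The averages $A_N$ are
\begin{enumerate}[(i)]
\item \emph{good for degree $s$ seminorm control} if $A_N(\ff)\to0$ whenever $\nnorm{f_j}_s=0$ for some $j$;
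\item \emph{good for $s$-step reduction} if the same holds under the additional assumption that all of $f_1,\ldots,f_\ell$ are $\CZ_s$-measurable.
\end{enumerate}
\end{definition}

By multilinearity, (i) says that $A_N(\ff)-A_N(\Pi_{s-1}\ff)\to0$ for all $\ff$, and (ii) says that
\begin{equation}\tag{$R_s$}
A_N(\Pi_s\ff)-A_N(\Pi_{s-1}\ff)\to0\quad\text{for all }\ff.
\end{equation}

\begin{definition}
For $s\in\N$, a \emph{character of level $s$} is a $\CZ_s$-measurable function $f$ such that $|f|=1$ and $\Delta_1f$ is $\CZ_{s-1}$-measurable. Then $\Delta_hf$ is $\CZ_{s-1}$-measurable for every $h\in\Z$.
\end{definition}

\section{Main results}

\subsection{Degree reduction}

\begin{theorem}[Degree reduction property]\label{T:main}
Let $(X,\mu,T)$ be a system and $d\in\N$. If the averages $A_N$ are good for seminorm control of some degree and good for $d$-step reduction, then they are good for degree $d$ seminorm control.
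\end{theorem}

For the averages \eqref{E:average} this is \cite[Theorem~3.11]{FK}, with the hypothesis in the precise form given after that statement and in \cite[Proposition~6.1]{FK}. We deduce it from the following result, which assumes no seminorm control.

\begin{theorem}[Propagation]\label{T:up}
For every system and every $s\in\N$, property $(R_s)$ implies $(R_{s+1})$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:main} assuming Theorem~\ref{T:up}]
The seminorms increase with the degree, so we have control of some degree $t>d$. Thus $A_N(\ff)-A_N(\Pi_{t-1}\ff)\to0$. Adding $(R_d),\ldots,(R_{t-1})$ gives $A_N(\ff)-A_N(\Pi_{d-1}\ff)\to0$.
\end{proof}

Taking $\ell=1$ and $\sigma_N=\delta_0$ in Theorem~\ref{T:up} recovers \cite[Chapter~16, Theorem~12]{HK18}.

\begin{corollary}\label{C:stable}
If $\CZ_{d+1}=\CZ_d$ for some $d\ge0$, then $\CZ_s=\CZ_d$ for all $s\ge d$.
\end{corollary}

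\subsection{Key mixing estimate}

\begin{proposition}\label{P:mixing}
Let $(X,\mu,T)$ be a system, $s\in\N$, and $f$ a character of level $s+1$ with $\Pi_sf=0$. Then
$$
\lim_{H\to\infty}\frac1H\sum_{h=1}^H\norm{\Pi_{s-1}\Delta_hf}_{L^2}^2=0.
$$
\end{proposition}

\begin{remarks}
$\bullet$ With the structure theorem, one could instead approach this estimate through Parry's commutator argument \cite{P70,ARS}. A topological counterpart for nilsystems is due to Qiu and Zhao \cite[Section~6]{QZ}. Differencing functions with a vertical frequency, as in Section~\ref{S:reduction}, is also a familiar idea on nilmanifolds \cite{P70,GT12}. Our contribution is the reduction of Theorem~\ref{T:main} to the estimate, and a short direct proof of the latter.

$\bullet$ Several steps of that proof have relatives in \cite[Sections~6, 8, 9 and Appendix~C]{HK05}: the factors of the Cartesian square, Conze-Lesigne equations, connectedness of the structure groups, and descent of cocycles. We prove the versions we need. Lemma~\ref{L:gap} is a weak form of the rigidity of near-extremizers of the seminorms \cite{ET12}. Induction through the Cartesian square is also used in \cite[Section~7]{FK}.
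\end{remarks}

\subsection{Three examples}
The proofs do not depend on this subsection. We write $e(t):=e^{2\pi it}$.

\begin{example}[Qualitative control need not be uniform]\label{X:soft}
Proposition~5.5 of \cite{FK} concerns a fixed system. It asserts that if the limit of an average vanishes whenever $\nnorm{f_m}_s=0$, then it is uniformly small on $1$-bounded functions with $\nnorm{f_m}_s$ small. It is used in Section~6.2 there. Take an irrational rotation of $[0,1)$, with $\ell=1$, $a_1=0$ and $s=2$. The average of $f$ is $f$ itself, and $\nnorm\cdot_2$ is a norm, so the hypothesis holds. But $f_r(x):=e(rx^2)$ has $L^2$ norm $1$, while the second derivative test gives
$$
\nnorm{f_r}_2^4=\sum_k|\widehat{f_r}(k)|^4\le\sup_k|\widehat{f_r}(k)|^2=O(1/r).
$$
\end{example}

\begin{example}[The acting group matters]\label{X:Fp}
Let $h\in\bigoplus_\N\F_5$ act on $\F_5^\N\times\F_5$ by
$$
T^h(x,t):=\Big(x+h,\ t+\sum_i\big((x_i+h_i)^3-x_i^3\big)\Big),
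$$
and define the seminorms as in \cite{BTZ}. For $f:=e(jt/5)$ with $j\in\F_5\setminus\{0\}$, the function $\Delta_h\Delta_{h'}\Delta_{h''}f$ is the constant $e(-6j\sum_ih_ih_i'h_i''/5)$. Hence $\nnorm f_3=0$ and $\nnorm f_4=1$. The coordinate $x$ is generated by eigenfunctions, so $\CZ_1=\CZ_2\ne\CZ_3$. Thus Corollary~\ref{C:stable} and Theorem~\ref{T:main} fail for this group.
\end{example}

\begin{example}[Positivity of $\sigma_N$ matters]
Let $T(x,y):=(x+\alpha,y+2x+\alpha)$ on $\T^2$, with $\alpha$ irrational, and consider
$$
\frac1N\sum_{n=1}^Ne(-2n^2\alpha)\,T^nf_1\cdot T^{2n}f_2.
$$
These averages have degree $3$ control because $\nnorm\cdot_3$ is a norm. By Weyl's theorem, they tend to $0$ for all $\CZ_1$-measurable functions, that is, functions of $x$. Yet for $f_1=e(-2y)$ and $f_2=e(y)$ they equal $e(-y)$. So the extension to complex weights stated in \cite[Theorem~3.12]{FK} does not hold.
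\end{example}

\section{Notation and background on cubic measures}

We write $\E_{h\in[H]}$ for the average over $\{1,\ldots,H\}$ and $\CC$ for complex conjugation. A function is \emph{unimodular} if it has modulus $1$. Functions on a factor are identified with their lifts.

Let $X^{[k]}:=X^{\{0,1\}^k}$, with the diagonal transformation $T^{[k]}$. The cubic measures are defined by $\mu^{[0]}:=\mu$ and by letting $\mu^{[k+1]}$ be the relatively independent square of $\mu^{[k]}$ over the $T^{[k]}$-invariant sets. For $k\ge1$ we have
$$
\nnorm f_k^{2^k}=\int f^{[k]}\,d\mu^{[k]},\qquad\text{where}\quad f^{[k]}(\mathbf x):=\prod_{\eps\in\{0,1\}^k}\CC^{|\eps|}f(x_\eps).
$$
If $\mu$ is ergodic, then $\mu^{[1]}=\mu\times\mu$. Hence $(\mu\times\mu)^{[k]}=\mu^{[k+1]}$ and $\nnorm{f\otimes\overline f}_k=\nnorm f_{k+1}^2$.

We use the following standard facts. For non-ergodic systems see \cite[Section~2.2]{CFH}.

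\begin{enumerate}[(F1)]
\item A bounded function $f$ is $\CZ_{k-1}$-measurable if and only if $f(x_{\mathbf0})$ agrees $\mu^{[k]}$-almost everywhere with a function of the coordinates $x_\eps$, $\eps\ne\mathbf0$. The factors increase with $k$, and $\CZ_0$ is the invariant $\sigma$-algebra \cite[Section~4]{HK05}.

\item Factor maps, and in particular automorphisms, send cubic measures to cubic measures. If $\mu$ is ergodic, any two coordinates are independent under $\mu^{[k]}$. Both facts follow from the formula
$$
\int\bigotimes_\eps f_\eps\,d\mu^{[k]}=\lim_{H_k\to\infty}\E_{h_k\in[H_k]}\cdots\lim_{H_1\to\infty}\E_{h_1\in[H_1]}\int\prod_\eps T^{\eps\cdot\mathbf h}f_\eps\,d\mu,
$$
which is a consequence of the mean ergodic theorem.

\item A \emph{side transformation} applies $T$ to the coordinates in one facet of $\{0,1\}^k$ and fixes the others. If $\mu$ is ergodic, then $\mu^{[k]}$ is invariant and ergodic under the group that these generate \cite[Lemma~3.3 and Corollary~3.5]{HK05}.

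\item Let $\mu$ be ergodic and $s\ge1$. The factor system $Z_s$ defined by $\CZ_s$ has the form $Z_{s-1}\times U_s$. Here $U_s$ is a compact metrizable abelian group with Haar probability measure, and $T(y,v)=(Ty,v+\rho_s(y))$ for a measurable map $\rho_s$ \cite[Proposition~6.3]{HK05}. So each $u\in U_s$ acts by translation as an automorphism of $Z_s$, and $\Pi_{s-1}g=\int_{U_s}g\circ u\,du$ for $g\in L^2(Z_s)$. For $\chi\in\widehat{U_s}$, the function $(y,v)\mapsto\chi(v)$ is a character of level $s$.

\item Let $\mu=\int\mu_\omega\,d\omega$ be the ergodic decomposition and $f$ a bounded measurable function. For almost every $\omega$, the function $\Pi_sf$ is also the projection of $f$ on the factor $\CZ_s$ of $\mu_\omega$ \cite[Section~2.2 and Corollary~3.3]{CFH}. This follows from (F1) and the identity $\mu^{[k]}=\int\mu_\omega^{[k]}\,d\omega$.
\end{enumerate}

\section{The differencing argument - reduction to the mixing estimate}\label{S:reduction}

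\begin{lemma}\label{L:vdc}
If $f_1,\ldots,f_\ell$ are $1$-bounded, then for all $N,H\in\N$ we have
$$
\norm{A_N(\ff)}_{L^2}^4\le\E_{h,h'\in[H]}\norm{A_N(\Delta_{h'-h}\ff)}_{L^2}.
$$
\end{lemma}

\begin{proof}
Let $g:=A_N(\ff)$ and $F_\nn:=T^{n_1}f_1\cdots T^{n_\ell}f_\ell$. Since $\mu$ is invariant,
$$
\norm g_{L^2}^2=\sum_\nn\sigma_N(\nn)\int\E_{h\in[H]}T^h(F_\nn\overline g)\,d\mu.
$$
The Cauchy-Schwarz inequality gives
$$
\norm g_{L^2}^4\le\sum_\nn\sigma_N(\nn)\int\big|\E_{h\in[H]}T^h(F_\nn\overline g)\big|^2d\mu
=\E_{h,h'\in[H]}\int A_N(\Delta_{h'-h}\ff)\cdot\Delta_{h'-h}\overline g\,d\mu.
$$
The claim follows because $|g|\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:up} assuming Proposition~\ref{P:mixing}]
By H\"older's inequality, the difference in $(R_s)$ has $L^2$ norm at most $2\prod_j\norm{f_j}_{L^{2\ell}}$. So each such property may be checked on functions that span a dense subspace of $L^{2\ell}$.

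\medskip
\textbf{The ergodic case.} We must show that $A_N(\ff)-A_N(\Pi_s\ff)\to0$ for $\CZ_{s+1}$-measurable $\ff$. Unimodular functions span $L^\infty(Z_s)$. So by (F4) we may assume that $f_j(y,v)=\psi_j(y)\chi_j(v)$, with $\psi_j$ unimodular on $Z_s$ and $\chi_j\in\widehat{U_{s+1}}$. Each $f_j$ is then a character of level $s+1$.

If all $\chi_j$ are trivial, the difference is zero. Otherwise $\Pi_sf_i=0$ for some $i$, so $A_N(\Pi_s\ff)=0$. For every $h$, the tuple $\Delta_h\ff$ is $\CZ_s$-measurable, and $(R_s)$ gives
$$
\limsup_{N\to\infty}\norm{A_N(\Delta_h\ff)}_{L^2}
=\limsup_{N\to\infty}\norm{A_N(\Pi_{s-1}\Delta_h\ff)}_{L^2}
\le\norm{\Pi_{s-1}\Delta_hf_i}_{L^2}=:b_h.
$$
Since $b_{-h}=b_h$, Lemma~\ref{L:vdc} yields
$$
\limsup_{N\to\infty}\norm{A_N(\ff)}_{L^2}^4\le\frac2H\sum_{h=0}^{H-1}b_h.
$$
By Proposition~\ref{P:mixing}, the right-hand side tends to $0$ as $H\to\infty$.

\medskip
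\textbf{The general case.} It suffices to show that every subsequence of $(A_N)$ has a further subsequence satisfying $(R_{s+1})$. Take $X$ to be a compact metric space, and let $D$ be a countable dense subset of $C(X)$. By a diagonal argument, we can pass to a subsequence along which, for almost every $\omega$, the difference in $(R_s)$ tends to $0$ in $L^2(\mu_\omega)$ for all tuples in $D^\ell$. By (F5) and density, this subsequence satisfies $(R_s)$ for almost every $\mu_\omega$. By the ergodic case, it satisfies $(R_{s+1})$ for almost every $\mu_\omega$. Now (F5) and bounded convergence give $(R_{s+1})$ for $\mu$.
\end{proof}

\section{Preliminary results for the mixing estimate}

Throughout this section the system is ergodic.

\subsection{Characters on cubes and on the Cartesian square}

\begin{lemma}\label{L:cube}
Let $f$ be a character of level $t$, and suppose that $\Delta_1f$ is $\CZ_j$-measurable. Then $f^{[t+1]}$ agrees $\mu^{[t+1]}$-almost everywhere with a function on $Z_j^{[t+1]}$.
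\end{lemma}

\begin{proof}
Let $\Phi$ be the conditional expectation of $f^{[t+1]}$ on $Z_j^{[t+1]}$. It is non-zero, because its integral is $\nnorm f_{t+1}^{2^{t+1}}>0$. A side transformation multiplies $f^{[t+1]}$ by a unimodular function on $Z_j^{[t+1]}$, so it multiplies $\Phi$ by the same function. By (F3), the product $f^{[t+1]}\overline\Phi$ is a constant $c\neq0$. Hence $f^{[t+1]}=c/\overline\Phi$.
\end{proof}

In the next lemma, $\CZ_j'$ and $\Pi_j'$ refer to the system $(X\times X,\mu\times\mu,T\times T)$.

\begin{lemma}\label{L:square}
Let $t\in\N$.
\begin{enumerate}[(i)]
\item $\CZ_{t-1}\otimes\CZ_{t-1}\subseteq\CZ'_{t-1}$.
\item If $f$ is a character of level $t$, then $f\otimes\overline f$ is $\CZ'_{t-1}$-measurable.
\item If $\varphi$ is $1$-bounded and $\CZ_t$-measurable, then
$$
\norm{\Pi'_{t-1}(\varphi\otimes\overline\varphi)}_{L^2}\ge\int_{U_t}\Big|\int\varphi\circ u\cdot\overline\varphi\,d\mu\Big|^2du.
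$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(x_\eps,x'_\eps)_{\eps\in\{0,1\}^t}$ have law $(\mu\times\mu)^{[t]}=\mu^{[t+1]}$. By (F2), both $(x_\eps)$ and $(x'_\eps)$ have law $\mu^{[t]}$. By (F1), the images of $x_{\mathbf0}$ and $x'_{\mathbf0}$ in $Z_{t-1}$ are functions of the pairs with $\eps\ne\mathbf0$. Applying (F1) in the square gives (i).

By Lemma~\ref{L:cube}, the function $(f\otimes\overline f)^{[t]}=f^{[t+1]}$ depends only on the images of the coordinates in $Z_{t-1}$. It is therefore a function of the pairs with $\eps\ne\mathbf0$. Dividing by its unimodular factors with $\eps\ne\mathbf0$ shows that the same holds for $f(x_{\mathbf0})\overline{f(x'_{\mathbf0})}$. This gives (ii).

For (iii), let $\Psi:=\int_{U_t}(\varphi\circ u)\otimes\overline{(\varphi\circ u)}\,du$. Expanding $\varphi(y,v)=\sum_\chi\varphi_\chi(y)\chi(v)$ gives
$$
\Psi=\sum_{\chi\in\widehat{U_t}}(\varphi_\chi\otimes\overline{\varphi_\chi})\cdot(\chi\otimes\overline\chi),
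$$
which is $\CZ'_{t-1}$-measurable by (i) and (ii). Moreover $|\Psi|\le1$, and the inner product of $\Psi$ with $\varphi\otimes\overline\varphi$ is the right-hand side of (iii).
\end{proof}

\subsection{A gap and a continuity argument}
For unimodular $Q$, let $\delta(Q):=\min_{|c|=1}\norm{Q-c}_{L^1}$.

\begin{lemma}\label{L:gap}
If $k\in\N$ and $\delta(Q)\le4^{-k-1}$, then $\delta(Q)\le4\norm{Q^{[k]}-1}_{L^1(\mu^{[k]})}$.
\end{lemma}

\begin{proof}
Multiplying $Q$ by a unimodular constant does not change $Q^{[k]}$, so we may assume that $\norm{Q-1}_{L^1}=\delta:=\delta(Q)$. For unimodular numbers $z_i$, telescoping twice gives
$$
\Big|\prod_iz_i-1-\sum_i(z_i-1)\Big|\le\sum_{i<j}|z_i-1|\,|z_j-1|.
$$
Apply this to $z_\eps:=\CC^{|\eps|}Q(x_\eps)$. These variables are pairwise independent by (F2), so the right-hand side has integral at most $4^k\delta^2\le\delta/4$.

For the same reason, the conditional expectation of $\sum_\eps(z_\eps-1)$ given $x_{\mathbf0}$ is $Q(x_{\mathbf0})-b$ for a constant $b$. If $c$ is a unimodular number nearest to $b$, then $|Q-c|\le2|Q-b|$ pointwise. So $\sum_\eps(z_\eps-1)$ has $L^1$ norm at least $\delta/2$. Hence $\norm{Q^{[k]}-1}_{L^1}\ge\delta/2-\delta/4$.
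\end{proof}

Let $f$ be a character of any level such that $\Delta_1f$ is $\CZ_j$-measurable, where $j\ge1$. For $u\in U_j$ and $h\ge0$, define
$$
Q_{h,u}:=(\Delta_hf)\circ u\cdot\overline{\Delta_hf}.
$$
Then
\begin{equation}\label{E:cocycle}
Q_{0,u}=1,\qquad Q_{h+1,u}=Q_{h,u}\cdot T^hQ_{1,u}=Q_{1,u}\cdot TQ_{h,u}.
\end{equation}

\begin{lemma}\label{L:rigid}
For every $\eta>0$ there is a neighborhood $W$ of $0$ in $U_j$ such that, for all $u\in W$ and all $h\ge0$,
$$
\norm{Q_{h+1,u}-Q_{h,u}}_{L^1}\le\eta\qquad\text{and}\qquad\delta(Q_{h,u})\le\eta.
$$
\end{lemma}

\begin{proof}
By Lemma~\ref{L:cube}, there is $k$ such that $\Phi:=f^{[k]}$ is a function on $Z_j^{[k]}$. By (F2), the diagonal translation $u^{[k]}$ preserves the cubic measure of $Z_j$. The resulting action on $L^1$ is continuous, as one sees by approximating with sums of tensor products. Fix $\gamma>0$ with $9\gamma\le\min(\eta,4^{-k-1})$, and choose $W$ so that for $u\in W$,
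$$
\norm{Q_{1,u}-1}_{L^1}\le\gamma\qquad\text{and}\qquad\norm{\Phi\circ u^{[k]}-\Phi}_{L^1}\le\gamma.
$$
By \eqref{E:cocycle}, we have $\norm{Q_{h+1,u}-Q_{h,u}}_{L^1}\le\gamma$. Also
$$
Q_{h,u}^{[k]}=\Delta_h\big(\Phi\circ u^{[k]}\cdot\overline\Phi\big),
$$
with $\Delta_h$ taken for $T^{[k]}$. Hence $\norm{Q_{h,u}^{[k]}-1}_{L^1}\le2\gamma$ for every $h$.

Now $\delta(Q_{0,u})=0$. If $\delta(Q_{h,u})\le8\gamma$, then $\delta(Q_{h+1,u})\le9\gamma$, and Lemma~\ref{L:gap} improves this to $\delta(Q_{h+1,u})\le8\gamma$. The claim follows by induction on $h$.
\end{proof}

\subsection{Descent to the previous factor}
We keep the notation above. The operator $L_ug:=Q_{1,u}\cdot Tg$ is unitary on $L^2(Z_j)$, and $L_u^h1=Q_{h,u}$ by \eqref{E:cocycle}. Let $P_u$ be the orthogonal projection on its fixed vectors. By the mean ergodic theorem, $P_u$ depends measurably on $u$, and
\begin{equation}\label{E:P}
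\norm{P_u1}_{L^2}^2=\lim_{H\to\infty}\E_{h\in[H]}\int Q_{h,u}\,d\mu.
\end{equation}
By (F4), we have $\norm{\Pi_{j-1}\Delta_hf}_{L^2}^2=\int_{U_j}\int Q_{h,u}\,d\mu\,du$. Therefore
\begin{equation}\label{E:limit}
\lim_{H\to\infty}\E_{h\in[H]}\norm{\Pi_{j-1}\Delta_hf}_{L^2}^2=\int_{U_j}\norm{P_u1}_{L^2}^2\,du.
\end{equation}

\begin{lemma}\label{L:descent}
Suppose that $U_j$ is divisible and the limit \eqref{E:limit} is positive. Then there is a unimodular $\CZ_j$-measurable function $\psi$ such that $\Delta_1(f\psi)$ is $\CZ_{j-1}$-measurable.
\end{lemma}

\begin{proof}
By ergodicity, a non-zero fixed vector of $L_u$ has constant modulus and is unique up to a scalar. So $P_u\ne0$ exactly when
\begin{equation}\label{E:cob}
Q_{1,u}=\Delta_1F_u
\end{equation}
for some unimodular $F_u$ on $Z_j$, and then $P_u$ is the projection on $\mathbb CF_u$. Such $u$ form a subgroup, since $F_u\cdot(F_{u'}\circ u)$ solves \eqref{E:cob} for $u+u'$ and $\overline{F_u\circ(-u)}$ solves it for $-u$. This subgroup contains a set of positive measure, so it has finite index. By divisibility, it is all of $U_j$.

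Define unitary operators on $L^2(Z_j)$ by $V_ug:=F_u\cdot(g\circ u)$. By uniqueness, $V_uV_{u'}$ is a scalar multiple of $V_{u+u'}$, and $V_uP_{u'}V_u^{-1}=P_{u+u'}$. Thus every $V_u$ commutes with $\int_{U_j}P_u\,du$, a positive operator of trace $1$. One of its eigenspaces therefore has finite dimension $r\ge1$ and is invariant under all $V_u$.

The commutator of $V_u$ and $V_{u'}$ is a scalar. Taking determinants on this eigenspace shows that its $r$-th power is $1$. Hence $V_{ru}$ commutes with $V_{u'}$, and by divisibility all the $V_u$ commute. So they have a common eigenvector. After rescaling each $F_u$, the space
$$
\CE:=\{\psi\in L^2(Z_j)\colon F_u\cdot(\psi\circ u)=\psi\text{ for all }u\in U_j\}
$$
is non-zero.

If $\psi,\psi'\in\CE$, then $\psi\overline{\psi'}$ is $U_j$-invariant, and so $\CZ_{j-1}$-measurable. By \eqref{E:cob}, the operator $S\psi:=\overline{\Delta_1f}\cdot T\psi$ maps $\CE$ to itself. Take a non-zero $\psi_0\in\CE$. The functions $|S^n\psi_0|=T^n|\psi_0|$, $n\ge0$, are $\CZ_{j-1}$-measurable, and by ergodicity their supports cover $X$. At each point, define $\psi:=S^n\psi_0/|S^n\psi_0|$ using the least $n$ for which the denominator is non-zero. Then $\psi$ is a unimodular element of $\CE$, and $\Delta_1(f\psi)=\psi\cdot\overline{S\psi}$ is $\CZ_{j-1}$-measurable.
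\end{proof}

\section{Key mixing estimate - concluding the proof of Theorem~\ref{T:main}}

\begin{proof}[Proof of Proposition~\ref{P:mixing}]
We induct on $s$, proving the statement for all systems at once. By (F5) and bounded convergence, at each stage it suffices to treat ergodic systems.

\medskip
\textbf{Basis of induction.} For $s=1$, the limit is
$$
\lim_{H\to\infty}\E_{h\in[H]}\Big|\int\Delta_hf\,d\mu\Big|^2=\nnorm f_2^4=0.
$$

\medskip
\textbf{Induction step.} Let $s\ge2$, assume the statement for $s-1$, and fix an ergodic system.

\emph{We first show that $U_s$ is divisible.} If not, then $rU_s$ is a proper closed subgroup for some $r\ge2$, so there is a non-trivial $\chi\in\widehat{U_s}$ with $\chi^r=1$. The function $\phi(y,v):=\chi(v)$ is a character of level $s$ with $\Pi_{s-1}\phi=0$. Apply Lemma~\ref{L:rigid} to $\phi$, with $j=s-1$ and $\eta=1/(2r)$, and let $u\in W$.

The functions $Q_{h,u}$ take values in the $r$-th roots of unity. Replacing an approximating constant by the nearest such root at most doubles the error. So there are $r$-th roots of unity $\zeta_h$, with $\zeta_0=1$, such that $\norm{Q_{h,u}-\zeta_h}_{L^1}\le2\eta$. Then $|\zeta_{h+1}-\zeta_h|\le5\eta<4/r$, whereas distinct $r$-th roots of unity are at least $4/r$ apart. Hence $\zeta_h=1$ and $\operatorname{Re}\int Q_{h,u}\,d\mu\ge1/2$ for all $h$. By \eqref{E:P} and \eqref{E:limit},
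$$
\lim_{H\to\infty}\E_{h\in[H]}\norm{\Pi_{s-2}\Delta_h\phi}_{L^2}^2>0,
$$
which contradicts the induction hypothesis.

\emph{We now prove the estimate.} Let $f$ be a character of level $s+1$ with $\Pi_sf=0$. The limit in the proposition exists by \eqref{E:limit}; suppose that it is positive. Lemma~\ref{L:descent} with $j=s$ gives a unimodular $\CZ_s$-measurable $\psi$ such that $g:=f\psi$ has a $\CZ_{s-1}$-measurable derivative $\Delta_1g$. The function $g$ is again a character of level $s+1$, and $\Pi_sg=\psi\cdot\Pi_sf=0$.

Consider $G:=g\otimes\overline g$ on the Cartesian square. By Lemma~\ref{L:square}(ii) and (i), $G$ is $\CZ'_s$-measurable and $\Delta_1G$ is $\CZ'_{s-1}$-measurable. So $G$ is a character of level $s$. Also $\nnorm G_s=\nnorm g_{s+1}^2=0$. The induction hypothesis, applied to the square, gives
\begin{equation}\label{E:final}
\lim_{H\to\infty}\E_{h\in[H]}\norm{\Pi'_{s-2}\Delta_hG}_{L^2}^2=0.
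\end{equation}

On the other hand, apply Lemma~\ref{L:rigid} to $g$, with $j=s-1$ and $\eta=1/2$. It gives $|\int Q_{h,u}\,d\mu|\ge1/2$ for all $u\in W$ and $h\ge0$. Lemma~\ref{L:square}(iii), with $t=s-1$ and $\varphi=\Delta_hg$, now shows that
$$
\norm{\Pi'_{s-2}\Delta_hG}_{L^2}\ge\int_{U_{s-1}}\Big|\int Q_{h,u}\,d\mu\Big|^2du\ge\frac14\int_Wdu>0
$$
for every $h\ge0$. This contradicts \eqref{E:final}. The proposition follows, and with it Theorems~\ref{T:up} and~\ref{T:main}.
\end{proof}

\end{document}
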